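\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\conv}{conv}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\B{\mathcal{B}}
\def\T{\mathcal{T}}
\def\F{\mathcal{F}}
\def\U{\mathcal{U}}
\def\W{\mathcal{W}}
\def\e{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Anisotropic curvature flows in a slab]{Ancient solutions and flying wings of anisotropic curvature flows in a slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study convex ancient solutions which sweep out a slab in $\R^{n+1}$, for flows by non-degenerate, inverse-concave, possibly anisotropic curvature functions of any degree $\alpha$. Such solutions exist if and only if $\alpha>\frac12$. We determine all of their asymptotic shapes for isotropic speeds and for anisotropic mean curvature flow. In the latter case they are the convex sets circumscribed about a scaled fibre body of the Wulff shape. For regular speeds, we show that flying wings require $\frac12<\alpha\leq1$, and in that range we classify the flying wings in $\R^3$.
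\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family $\{\Sigma_t\}$ of convex hypersurfaces of $\R^{n+1}$, $n\geq2$, moves with \emph{speed} $F$ if it can be parametrized so that
\begin{equation}\label{eq:flow}
\partial_tX=-F(\nu,A)\,\nu\,,
\end{equation}
where $\nu$ is the outward unit normal and $A\geq0$ is the second fundamental form, regarded as a form on $\nu^\perp$. We call $F$ \emph{admissible} if $F=f^\alpha$, where $\alpha>0$ and
\begin{enumerate}
\item[(F1)] $f$ is continuous, is non-decreasing and homogeneous of degree one in $A$, and is positive when $A\neq0$;
\item[(F2)] $B\mapsto 1/f(\nu,B^{-1})$ is concave on the positive definite forms.
\end{enumerate}
We call $F$ \emph{regular} if, in addition, it is convex or concave in $A$, and is smooth with $\partial F/\partial A>0$ on $\{A\geq0,\,A\neq0\}$. The main examples are the regular speeds $(\tr(a(\nu)A))^\alpha$, with $a$ smooth and positive definite. They include the powers of the mean curvature and the smooth, elliptic anisotropic mean curvature flows with arbitrary mobility. Our subject is the \emph{ancient} solutions, those defined for all sufficiently negative times, which sweep out the slab
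\[
\Omega:=\{(x,y)\in\R\times\R^n:|x|<\tfrac w2\}\,.
\]
Among them are the \emph{flying wings}: the smooth, complete, locally uniformly convex solutions which move by translation.

For mean curvature flow, solutions in slabs were found by X.-J.~Wang \cite{Wa11}. Bourni, Langford and Tinaglia constructed and characterized the rotationally symmetric compact example \cite{BLT21}. Flying wings of unit speed exist in every slab of width greater than $\pi$ \cite{BLT20,HIMW}, and Hoffman, Ilmanen, Mart\'in and White proved that they are unique in $\R^3$ \cite{HIMW}. It was shown in \cite{BLT22} that the \emph{squash-down} $\lim_{t\to-\infty}\frac1{-t}K_t$, where $K_t$ is the convex set bounded by $\Sigma_t$, is circumscribed about a ball. That paper also realized a number of polytopes as squash-downs, among them the regular ones and the simplices.

Less is known for other speeds. In the plane there are ancient solutions in strips for the powers $\alpha\in(\frac12,1]$ of the curvature \cite{BCNSWW} (see also \cite{Chen}) and for anisotropic curve shortening flow \cite{BR}. In higher dimensions, rotationally symmetric examples are known for a class of isotropic speeds of degree one \cite{RL}, and the regions swept out by degree one flows are studied in \cite{SZ}. Torres Santaella has asked which curvature functions admit flying wings \cite[Open Problem 8.2]{TS}. For anisotropic speeds with $n\geq2$ there is in general neither a rotation nor a reflection symmetry to work with, and we know of no earlier construction of a compact solution or a flying wing in a slab.

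In this paper we treat all admissible speeds at once. We describe a solution by the function $U$ for which $K_t=\{U\leq-t\}$. By a \emph{convex ancient solution in $\Omega$} we mean a convex $U$ which solves the level set equation, in the sense of Section \ref{sec:grim}, and whose domain has interior $\Omega$. Convexity of $U$ is automatic for convex translators. For smooth, compact, uniformly convex ancient flows it is the differential Harnack inequality \cite{An94}.

The asymptotics of $U$ are recorded by its \emph{slowness set} $G(U)\subset\R^n$, the closure of the set of subgradients of $U(0,\cdot)$. This is a convex set whose polar is the squash-down. The time slices are compact exactly when $0$ is interior to $G(U)$. The solution translates with velocity $v$ exactly when $G(U)$ lies in the hyperplane $\Pi_v:=\{\xi:\xi\cdot v=-1\}$.

For $\xi\in\R^n\setminus\{0\}$ set $\nu_\theta:=(\sin\theta,\cos\theta\,\xi/|\xi|)$, $\tau_\theta:=\partial_\theta\nu_\theta$ and
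\begin{equation}\label{eq:W}
W(\xi):=|\xi|^{\frac1\alpha}\int_{-\frac\pi2}^{\frac\pi2}f(\nu_\theta,\tau_\theta\otimes\tau_\theta)(\cos\theta)^{1-\frac1\alpha}\,d\theta\,,\qquad W(0):=0\,.
\end{equation}
When $\alpha>\frac12$ this function is finite and continuous, and we define
\[
\B:=\{W\leq w\}\quad\text{and}\quad S:=\partial\B=\{W=w\}\,.
\]
The set $\B$ is compact and star-shaped. It is a ball if $F$ is isotropic. We write $\ext G$ for the set of extreme points of $G$.

\begin{theorem}\label{thm:main}
Let $F$ be admissible. If $\alpha\leq\frac12$, there is no convex ancient solution in $\Omega$. If $\alpha>\frac12$, then
\begin{enumerate}
\item[(1)] the slowness set $G$ of any convex ancient solution in $\Omega$ satisfies $G\subset\B$ and $\ext G\subset S$, and
\item[(2)] every non-empty compact convex set $G\subset\B$ with $\ext G=G\cap S$ is the slowness set of a convex ancient solution in $\Omega$.
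\end{enumerate}
In particular, if $\B$ is strictly convex, the slowness sets are precisely the convex hulls of the non-empty closed subsets of $S$. Moreover, for any convex ancient solution in $\Omega$,
\begin{enumerate}
\item[(3)] if $\alpha>1$, then $\Sigma_t$ contains open pieces of both components of $\partial\Omega$ for all sufficiently negative $t$, and
\item[(4)] if $\alpha\leq1$, then $\Sigma_t\subset\Omega$. If also $F$ is regular, then the solution is smooth before extinction, and is locally uniformly convex whenever $G$ spans $\R^n$.
\end{enumerate}
\end{theorem}

The set $\B$ can be computed for anisotropic mean curvature flow with its natural mobility. Let $\W\subset\R^{n+1}$, the \emph{Wulff shape}, be a smooth, uniformly convex body with the origin in its interior, and let $\sigma$ be its support function. Denote by $(x_\pm,y_\pm)$ the points of $\partial\W$ with outward normals $\pm e_1$, where $e_1:=(1,0)$, and set $\W_x:=\{y:(x,y)\in\W\}$. The Minkowski integral $\int\W_x\,dx$ is the \emph{fibre body} of $\W$ (cf.\ \cite{BS}).

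\begin{theorem}\label{thm:wulff}
Let $F=\sigma(\nu)\tr(D^2\sigma(\nu)A)$. A subset of $\R^n$ is the squash-down of a convex ancient solution in $\Omega$ if and only if it is the intersection of a non-empty family of supporting halfspaces of
\[
Z:=\frac1w\left(2\int_{x_-}^{x_+}\W_x\,dx-x_+y_++x_-y_-\right).
\]
In particular, $Z$ itself is the squash-down of a smooth, compact, uniformly convex ancient solution.
\end{theorem}

Our last result concerns the flying wings. Its first two parts answer the question of \cite{TS} for regular isotropic speeds.

\begin{theorem}\label{thm:wings}
Let $F$ be regular and $v\in\R^n\setminus\{0\}$.
\begin{enumerate}
\item[(1)] No flying wing sweeps out $\Omega$ unless $\frac12<\alpha\leq1$.
\end{enumerate}
Suppose that $\frac12<\alpha\leq1$.
\begin{enumerate}
\item[(2)] If $\B$ is strictly convex, then $\Omega$ is swept out by a flying wing of velocity $v$ if and only if $w>\min_{\Pi_v}W$.
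\item[(3)] If $n=2$, then, whatever the shape of $\B$, the flying wings of velocity $v$ which sweep out $\Omega$ are in bijection, up to translation, with the connected components of $\Pi_v\cap\{W<w\}$.
\end{enumerate}
\end{theorem}

Thus the uniqueness theorem of \cite{HIMW} for flying wings persists for regular isotropic speeds and for the flows of Theorem \ref{thm:wulff}. For other mobilities it can fail; see Remark \ref{rem:mobility}.

As in \cite{BLT22}, we obtain solutions by evolving intersections of Grim regions from earlier and earlier times. Two things could be lost in the limit: part of the width of the slab, and some of the faces. The first is prevented by a width estimate (Lemma \ref{lem:width}) of the kind used in \cite{Wa11,BLT21}. The second is the main difficulty, since we have no bound for the drift of the faces. We position them using Brouwer's theorem, and then show by a covering argument on the compact space of all solutions (Lemma \ref{lem:cover}) that every face survives. Neither symmetry nor a rate of convergence is needed.

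Two questions are left open. When $\B$ is not strictly convex, Theorem \ref{thm:main} does not decide the borderline sets $G$ which meet $S$ at a non-extreme point. Apart from Theorem \ref{thm:wings}, we do not describe the family of solutions having a given slowness set.

\section{The Grim hyperplanes}\label{sec:grim}

In this section we fix the notion of solution and draw some first conclusions by comparison with the one-dimensional translators. We identify $v\in\R^n$ with $(0,v)\in\R^{n+1}$.

\subsection{The level set equation}
Extend $F$, and with it $f=F^{1/\alpha}$, to all symmetric forms on $\nu^\perp$ by
\[
F(\nu,A):=\min\{F(\nu,B):B\geq0,\ B\geq A\}\,.
\]
The extension is monotone and homogeneous. It is lower semicontinuous because, by (F1), the minimizers $B$ are locally bounded. It is upper semicontinuous because $B+\e\mathrm I$ yields a competitor at all nearby $(\nu,A)$. There is a constant $\Lambda$ such that
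\begin{equation}\label{eq:Lambda}
\Lambda^{-1}\lambda_+(A)^\alpha\leq F(\nu,A)\leq\Lambda\lambda_+(A)^\alpha,
\end{equation}
where $\lambda_+$ is the positive part of the largest eigenvalue. For $p\neq0$ set
\[
\M(p,Y):=|p|^{1-\alpha}F\big(p/|p|,Y|_{p^\perp}\big)\,,\qquad\M[\phi]:=\M(D\phi,D^2\phi)\,.
\]
So $\M[\phi]$ is $|D\phi|$ times the value of $F$ on the level set of $\phi$, and \eqref{eq:flow} becomes $\M[U]=1$. Note that $\M[\chi\circ\phi]=\chi'(\phi)\M[\phi]$ if $\chi'>0$.

Let $R\in(0,\infty]$. A lower semicontinuous function $U:\R^{n+1}\to(-\infty,R]$ is a \emph{solution below $R$} if, for all $X\in\{U<R\}$ and all $\phi\in C^2$ with $D\phi(X)\neq0$,
\begin{enumerate}
\item[(S1)] $\M[\phi](X)\leq1$ if $U-\phi$ has a local minimum at $X$,
\item[(S2)] $\M[\phi](X)\geq1$ if $U-\phi$ has a local maximum at $X$, and
\item[(S3)] $U$ is not constant in any neighbourhood of $X$.
\end{enumerate}
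The first two are the usual viscosity inequalities \cite{CIL}. The third forbids a set with interior from vanishing at once. A convex ancient solution in $\Omega$, or simply a \emph{solution}, is a convex solution below $\infty$ with $\Omega\subset\{U<\infty\}\subset\overline\Omega$.

Let $U$ be a solution and $G=G(U)$. By \cite[Theorems 8.5, 13.3 and 23.4]{Ro}, $G$ is convex with support function
\begin{equation}\label{eq:recession}
h_G(v)=\sup_{\lambda>0}\frac{U(X+\lambda v)-U(X)}\lambda\quad\text{for every }X\in\Omega\,,
\end{equation}
and the quotient is non-decreasing in $\lambda$. A subgradient $\xi$ of $U(0,\cdot)$ extends to a subgradient of $U$. Since $x$ is bounded on $\overline\Omega$, it follows that
\begin{equation}\label{eq:minorant}
U(x,y)\geq\xi\cdot y-C_\xi\,.
\end{equation}
The descriptions of the squash-down, the compact solutions and the translators given in the introduction follow directly from \eqref{eq:recession} and \eqref{eq:minorant}.

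\begin{lemma}\label{lem:notflat}
No continuous function of $x$ alone satisfies \textup{(S2)} and \textup{(S3)} in $\Omega$.
\end{lemma}
\begin{proof}
Such a function is not constant. Say $U(x_0)<U(x_1)$ with $x_0<x_1$, the other case being similar, and fix $x_2\in(x_1,\frac w2)$. Choose $\phi(x)$ with $\phi'>0$ which is larger than $U$ at $x_0$ and $x_2$ and smaller at $x_1$. Then $U-\phi$ has a local maximum, although $\M[\phi]=0$.
\end{proof}

\subsection{Comparison with Grim hyperplanes}
For $\xi\neq0$ set
\[
m(s,\xi):=\M\big((s,\xi),e_1\otimes e_1\big)^{1/\alpha}>0\,.
\]
A convex function $\xi\cdot y+\gamma(x)$ satisfies $\M=1$ precisely when
\begin{equation}\label{eq:ODE}
m(\gamma',\xi)\,\gamma''=1\,.
\end{equation}
The substitution $s=|\xi|\tan\theta$ gives
\begin{equation}\label{eq:Wm}
\int_\R m(s,\xi)\,ds=W(\xi)\,.
\end{equation}
Hence the maximal solutions of \eqref{eq:ODE} are defined on intervals of length $W(\xi)$ (on all of $\R$ if $\alpha\leq\frac12$), and $\gamma'\to\pm\infty$ at the ends. They are unique up to translation and the addition of constants. Let $\gamma_\xi$ be one whose interval is centred at $0$ and which vanishes at $0$, and set
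\[
g_\xi(x,y):=\xi\cdot y+\gamma_\xi(x)\,.
\]
The level sets of $g_\xi$ are the \emph{Grim hyperplanes}. Since $d\gamma=s\,m\,ds$ and $m$ is comparable to $|s|^{1/\alpha-3}$ for large $|s|$, the function $\gamma_\xi$ tends to infinity at both ends when $\alpha\leq1$. For $\lambda>0$, the function $\lambda g_{\xi/\lambda}$ has $y$-gradient $\xi$, satisfies $\M=\lambda$ and is defined on a slab of width $\lambda^{-1/\alpha}W(\xi)$.

\begin{lemma}\label{lem:outer}
Let $U$ be a solution. Then $\alpha>\frac12$ and $G(U)\subset\B$. If $\alpha\leq1$, then $U=\infty$ on $\partial\Omega$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:notflat} and \eqref{eq:recession}, $U(0,\cdot)$ has non-zero subgradients. Let $\xi$ be any one of them. Let $\lambda>1$ and $x_1<\frac w2$, and let $\phi$ be a translate of $\lambda g_{\xi/\lambda}$ in the $x$-direction which is defined near $Q:=[x_1,\frac w2]\times\R^n$. We claim that
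\begin{equation}\label{eq:minprinciple}
\inf_Q(U-\phi)=\inf_{\{x=x_1\}}(U-\phi)\,.
\end{equation}
The first two derivatives of $\phi$ are bounded on $Q$ and $|D\phi|\geq|\xi|$. So $\phi_\delta:=\phi-\delta\sqrt{1+|y|^2}$ satisfies $\M[\phi_\delta]>1$ on $Q$ for small $\delta>0$. By \eqref{eq:minorant}, $U-\phi_\delta$ attains its minimum over $Q$. Since $U=\infty$ for $x>\frac w2$, (S1) forces the minimum to lie on $\{x=x_1\}$. Letting $\delta\to0$ proves \eqref{eq:minprinciple}.

If $W(\xi)>w$, we may take $\lambda$ close to $1$ and $x_1<-\frac w2$. The right hand side of \eqref{eq:minprinciple} is then infinite, which is absurd. So $W(\xi)\leq w$, and the first two assertions follow.

Now let $\alpha\leq1$. Take $\lambda=2$ and $x_1=\frac w2-\frac12W(\xi/2)$, and place the right end of the slab of $\phi$ at $\frac w2+\e$. By \eqref{eq:minorant}, the right hand side of \eqref{eq:minprinciple} stays bounded below as $\e\to0$, whereas $\phi(\frac w2,y)\to\infty$. Thus $U(\frac w2,y)=\infty$. The other wall is treated in the same way.
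\end{proof}

From now on we assume that $\alpha>\frac12$, and we set $L:=\max_\B|\xi|$. By \eqref{eq:recession}, every solution is $L$-Lipschitz in $y$.

\section{The approximating solutions}\label{sec:approx}

We shall evolve convex domains, possibly unbounded, by Perron's method. Given a non-empty open convex set $D\subset\R^{n+1}$, let $\F(D)$ be the family of continuous functions $\tau:\R^{n+1}\to[0,\infty)$, compactly supported in $D$, such that $-\tau$ satisfies (S1) on $\{\tau>0\}$. Define the \emph{arrival time}
\[
\T_D:=\sup\{\tau:\tau\in\F(D)\}\,.
\]
The family $\F(D)$ is closed under finite maxima and under $\tau\mapsto(\tau-s)_+$ for $s\geq0$. The function $\T_D$ increases with $D$ and, by homogeneity,
\begin{equation}\label{eq:scaling}
\T_{X+\lambda(D-X)}(X)=\lambda^{1+\alpha}\T_D(X)\,.
\end{equation}
With $c_0:=(2(1+\alpha)\Lambda)^{-1}$, the function $\beta_X(Y):=c_0|Y-X|^{1+\alpha}$ satisfies
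\begin{equation}\label{eq:ball}
\M[\beta_X]\leq\tfrac12\ \text{ away from }X\quad\text{and}\quad D\beta_X(X)=0\,.
\end{equation}
So $(\e-\beta_X)_+\in\F(D)$ for $X\in D$ and small $\e$, and hence $\T_D>0$ in $D$.

The next lemma takes the place of the Harnack inequality (cf.\ \cite{BL}). Its proof is a version of the convex envelope method of Alvarez, Lasry and Lions \cite{ALL}.

\begin{lemma}\label{lem:concave}
The function $\T_D^{1/(1+\alpha)}$ is concave in $D$. In particular, $\T_D$ is either identically infinite or finite and continuous in $D$.
\end{lemma}
\begin{proof}
Write $\rho=\tau^{1/(1+\alpha)}$. Condition (S1) for $-\tau$ says that, at any local minimum of $-\rho-\phi$ where $\rho>0$ and $p:=D\phi\neq0$,
\begin{equation}\label{eq:rho}
\rho\,f(\nu,D^2\phi|_{\nu^\perp})\leq k(p):=\big((1+\alpha)|p|^{1-\alpha}\big)^{-1/\alpha},\qquad\nu:=p/|p|\,.
\end{equation}
Let $\rho_0,\rho_1$ come from members of $\F(D)$ and let $\lambda_0,\lambda_1>0$ have sum one. Fix any compact convex $K\subset D$ containing both supports in its interior. Set
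\[
\rho(X):=\max\Big\{\sum\lambda_i\rho_i(X_i):X_i\in K,\ \sum\lambda_iX_i=X\Big\}
\]
in $K$, and $\rho:=0$ elsewhere. This function is upper semicontinuous. If $\rho(X)>0$, then one of the maximizing points is interior to $K$, and varying it shows that $\rho$ is lower semicontinuous at $X$. So $\rho$ is continuous. The lemma follows, on taking suprema, once we show that $\rho$ satisfies \eqref{eq:rho}.

Let $-\rho-\phi$ have a local minimum at $X$, with $\rho(X)>0$ and $p\neq0$. Set $Y:=D^2\phi(X)$ and let $X_0,X_1$ be maximizing points. Then
\[
(X_0',X_1')\mapsto-\sum\lambda_i\rho_i(X_i')-\phi\Big(\sum\lambda_iX_i'\Big)
\]
has a local minimum in $K\times K$ at $(X_0,X_1)$. If, say, $\rho_0(X_0)=0$, then varying $X_1'$ alone gives $\rho_1(X_1)f(\nu,\lambda_1Y|_{\nu^\perp})\leq k(p)$, which is \eqref{eq:rho}.

Otherwise both points are interior to $K$. For each $\e>0$, the theorem on sums \cite[Theorem 3.2]{CIL} provides forms $Y_i$ such that $(p,Y_i)$ lies in the closed second order subjet of $-\rho_i$ at $X_i$ and
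\begin{equation}\label{eq:sums}
(Y-\e\mathrm I)(z,z)\leq\sum\lambda_iY_i(z_i,z_i)\quad\text{whenever }z=\sum\lambda_iz_i\,.
\end{equation}
By \eqref{eq:rho}, the continuity of $f$ and the definition of its extension, there are positive definite forms $B_i\geq Y_i|_{\nu^\perp}$ with $\rho_i(X_i)f(\nu,B_i)\leq k(p)+\e$. Replace $Y_i$ by $B_i$ in \eqref{eq:sums} and minimize over $z_i\in\nu^\perp$ with $z$ fixed. This yields
\[
(Y-\e\mathrm I)|_{\nu^\perp}\leq B:=\Big(\sum\lambda_iB_i^{-1}\Big)^{-1}.
\]
By (F2),
\[
\frac1{f(\nu,B)}\geq\sum\frac{\lambda_i}{f(\nu,B_i)}\geq\frac{\rho(X)}{k(p)+\e}\,,
\]
and \eqref{eq:rho} follows as $\e\to0$.
\end{proof}

Let $\T_D^*$ denote the upper semicontinuous envelope of $\T_D$. It differs from $\T_D$ only on $\partial D$.

\begin{lemma}\label{lem:perron}
If $\T_D$ is finite and $0<R<\infty$, then $U:=R-\T_D^*$ is a solution below $R$. Moreover, $\T_\Omega=\infty$ in $\Omega$.
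\end{lemma}
\begin{proof}
By Lemma \ref{lem:concave}, $\T_D$ is bounded on bounded sets. Property (S1) passes to the envelope of a supremum by \cite[Lemma 4.2]{CIL}. Since $U=R$ outside $\overline D$, the other two properties need only be checked at points $X\in D$.

Suppose that one of them fails at $X$. We claim that, on a small ball $\overline B_r(X)\subset D$, there is a continuous function $\psi$ satisfying (S1) with $\psi(X)<U(X)$ and $\psi>U$ on $\partial B_r(X)$. If (S2) fails for a test function with $\phi(X)=U(X)$, take $\psi=\phi+|\cdot-X|^4-r^4/2$. If (S3) fails, take $\psi=U(X)+\beta_X-c_0r^{1+\alpha}/2$.

By compactness, a finite maximum $\tau$ of members of $\F(D)$ exceeds $R-\psi$ on $\partial B_r(X)$. Replacing $\tau$ by $\max\{\tau,R-\psi\}$ inside the ball gives a member of $\F(D)$ which exceeds $\T_D$ at $X$, a contradiction.

Finally, $\T_\Omega$ depends only on $x$, so by Lemma \ref{lem:notflat} it cannot be finite.
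\end{proof}

Now fix $\xi_1,\dots,\xi_N\in S$, so that each $g_{\xi_k}$ has domain $\Omega$. Given $R>0$ and $a\in[0,\infty]^N$, set $J(a):=\{k:a_k<\infty\}$ and
\[
\Psi_a:=\max_{k\in J(a)}(g_{\xi_k}-a_k)\,,\qquad D_{a,R}:=\{X\in\Omega:\Psi_a(X)<R\}\,.
\]
The parameter $a_k$ displaces the $k$-th face, and the value $\infty$ removes it. Our \emph{approximating solutions} are
\[
U_{a,R}:=R-\T^*_{D_{a,R}}\,.
\]
If $J(a)=\emptyset$, then $D_{a,R}=\Omega$ and $U_{a,R}=-\infty$ there. In every case $D_{0,R}\subset D_{a,R}$.

\begin{lemma}\label{lem:approx}
If $J(a)\neq\emptyset$, then $U_{a,R}\geq\Psi_a$ in $D_{a,R}$ and
\begin{equation}\label{eq:translate}
U_{a,R}(X+v)\leq U_{a,R}(X)+\max_{k\in J(a)}(\xi_k\cdot v)_+
\end{equation}
for all $X\in\R^{n+1}$ and $v\in\R^n$. For each $X\in D_{0,R}$, the map $a\mapsto U_{a,R}(X)$ is continuous from $[0,\infty]^N$ to $[-\infty,R)$.
\end{lemma}
\begin{proof}
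Let $\tau\in\F(D_{a,R})$, $k\in J(a)$ and $\lambda>1$. A positive maximum of $\tau-\lambda(R+a_k-g_{\xi_k})$ over the support of $\tau$ would occur where $\tau>0$, contradicting (S1). Hence $\tau\leq R-\Psi_a$ in $D_{a,R}$, which is the first assertion.

If $s>\max_{k\in J(a)}(\xi_k\cdot v)_+$, it follows that $\{\tau\geq s\}+v$ is a compact subset of $D_{a,R}$. Thus $(\tau(\cdot-v)-s)_+\in\F(D_{a,R})$, and \eqref{eq:translate} follows.

Now let $a^i\to a$. Each compact subset of $D_{a,R}$ lies in $D_{a^i,R}$ for large $i$, so $\liminf\T_{D_{a^i,R}}(X)\geq\T_{D_{a,R}}(X)$. This suffices if $J(a)=\emptyset$. Otherwise $\Psi_a\leq R+o(1)$ uniformly on $D_{a^i,R}$, while $\Psi_a(X)<R$. For any $\lambda>1$, convexity of $\Psi_a$ then gives $D_{a^i,R}\subset X+\lambda(D_{a,R}-X)$ for large $i$. The opposite inequality now follows from \eqref{eq:scaling}.
\end{proof}

\section{Width estimates}\label{sec:width}

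Our next task is to show that limits of solutions, or of approximating solutions, fill the whole slab. A face of radius $s$ and bounded height has curvature of order $s^{-2}$. In time $s$ it should therefore move a distance of order $s^{1-2\alpha}$, which is summable over dyadic scales. This mechanism is used for mean curvature flow in \cite{Wa11} and \cite[Section 4]{BLT21}, and for powers of curvature in \cite{Chen,BCNSWW}. We implement it with a barrier that requires no symmetry. Set
\[
Q(b,s):=[0,b]\times\{|y|\leq s/L\}\,.
\]

\begin{lemma}\label{lem:width}
There is a constant $C=C(F,w)$ with the following property. Let $0<b<\frac w2$. Suppose that $U$ is continuous on $Q(b,s_0)$, is $L$-Lipschitz in $y$ and satisfies \textup{(S2)} in the interior. If $U(0)=0$ and $U\leq5s_0$, then
\[
U(x,0)\leq4s\quad\text{whenever}\quad wL\leq s\leq s_0\ \text{ and }\ 0\leq x\leq b-Cs^{1-2\alpha}.
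\]
The corresponding statement holds for negative $x$.
\end{lemma}
\begin{proof}
Suppose that $U\leq5s$ on $Q(b',s)$, where $0<b'\leq b$ and $wL\leq s\leq s_0$. Set $\kappa:=wL^2/s^2$, $\eta:=24\Lambda s(2\kappa)^\alpha$ and
\[
\phi(x,y):=s+4s\exp\left(\frac{x-b'+\kappa|y|^2}\eta\right).
\]
On $\{x=0\}$ we have $U\leq s<\phi$. On the rest of $\partial Q(b',s)$ we have $U\leq5s\leq\phi$. A positive maximum of $U-\phi$ would therefore occur at an interior point where $\phi<5s$. At such a point the exponential is less than one and $2\kappa|y|\leq2$, so $0<|D\phi|\leq12s/\eta$. The level sets of $\phi$ are paraboloids with $A\leq2\kappa\mathrm I$. Hence $\M[\phi]\leq\frac12$ by \eqref{eq:Lambda}, contradicting (S2).

So $U\leq\phi$, and in particular
\[
U(x,0)\leq2s\quad\text{for}\quad0\leq x\leq b'':=b'-\eta\log4=b'-C_1s^{1-2\alpha}.
\]
The Lipschitz bound gives $U\leq\frac52s$ on $Q(b'',\frac s2)$, so the argument can be repeated. Apply it at the scales $s_j:=2^{-j}s_0$, down to the one which lies in $[s,2s)$ for the value of $s$ in the statement. Since $\alpha>\frac12$, the total loss $C_1\sum s_j^{1-2\alpha}$ is at most $Cs^{1-2\alpha}$.
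\end{proof}

We also need a form of (S3) which survives in limits. Set
\[
\chi_R(s):=(1+\alpha)R\left(1-(1-s/R)^{\frac1{1+\alpha}}\right)\quad\text{and}\quad\chi_\infty(s):=s\,.
\]
Then $\chi_R'>0$, and $\chi_R\to\chi_\infty$ locally uniformly. By Lemma \ref{lem:concave}, $\chi_R\circ U_{a,R}$ is convex on $\overline D_{a,R}$.

\begin{lemma}\label{lem:ball}
Let $U$ be a solution, or a finite approximating solution, and let $\overline B_r(X)$ lie in the interior of $\{U<R\}$. Then
\[
\max_{\partial B_r(X)}U\geq U(X)+c_0r^{1+\alpha}.
\]
\end{lemma}
\begin{proof}
If not, the maximum of $U-\beta_X$ over $\overline B_r(X)$ is interior. By (S2) and \eqref{eq:ball} it occurs at $X$. Then $U(Y)\leq U(X)+o(|Y-X|)$, so $X$ minimizes the convex function $\chi_R\circ U$. But the inequality also fails at all points near $X$, so these are minima too. This contradicts (S3).
\end{proof}

\begin{corollary}\label{cor:compact}
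Let $U_i$ be a sequence of solutions, or a sequence $U_{a^i,R_i}$ of approximating solutions with $R_i\to\infty$. If $U_i(0)$ is bounded, then a subsequence converges locally uniformly in $\Omega$ to a solution.
\end{corollary}
\begin{proof}
Fix $b<\frac w2$. Lemma \ref{lem:width} applies to $U_i-U_i(0)$ in the first case with any sufficiently large $s_0$. In the second case it applies with $s_0=R_i/4$ for large $i$, because $U_i\leq R_i$ and $Q(b,R_i/4)\subset D_{0,R_i}$. Since $b$ and $s$ are arbitrary and the $U_i$ are $L$-Lipschitz in $y$, they are eventually bounded above on each compact subset of $\Omega$.

Put $R_i:=\infty$ in the first case. The convex functions $u_i:=\chi_{R_i}\circ U_i$ are locally bounded above and are bounded at the origin. So, along a subsequence, $u_i$ and $U_i$ converge locally uniformly in $\Omega$ to a convex function $U$. Extend $U$ to be lower semicontinuous and convex, by setting $U(X):=\lim_{\lambda\uparrow1}U(\lambda X)$ on $\partial\Omega$ and $U:=\infty$ outside $\overline\Omega$.

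Property (S2) concerns only points of $\Omega$ and is stable under locally uniform convergence. Property (S3) follows from Lemma \ref{lem:ball}. For (S1) it suffices, by \cite[Lemma 6.1]{CIL}, to show that
\[
U(X)=\inf\{\liminf U_i(X_i):X_i\to X\}\quad\text{for all }X\,.
\]
Only the inequality `$\leq$' at points $X\in\partial\Omega$ is not immediate. If $U_i(X_i)\leq c$ along a subsequence, then convexity of $u_i$ gives $U(\lambda X)\leq\lambda c+(1-\lambda)U(0)$ for $0<\lambda<1$. Hence $U(X)\leq c$, as required.
\end{proof}

\section{Asymptotics}\label{sec:asymptotics}

We can now describe an arbitrary solution at infinity. Recall that $\xi\in G$ is \emph{exposed} by $q\in\R^n$ if $\zeta\cdot q<\xi\cdot q$ for all other $\zeta\in G$. By Straszewicz's theorem \cite[Theorem 18.6]{Ro}, the exposed points of a compact convex set are dense among its extreme points.

\begin{lemma}\label{lem:exposed}
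Let $U$ be a solution, let $\xi\in G(U)$ be exposed by $q$, and let $\lambda_i\to\infty$. Then every subsequential limit of $U(\cdot+\lambda_iq)-U(\lambda_iq)$ has the form $\xi\cdot y+\gamma(x)$. Moreover, $\xi\in S$.
\end{lemma}
\begin{proof}
By Corollary \ref{cor:compact}, subsequential limits $V$ exist and are solutions. Fix $(x,y)\in\Omega$ and let $\zeta_i$ be a subgradient of $U(x,\cdot)$ at $y+\lambda_iq$. By \eqref{eq:recession}, $\zeta_i\in G(U)$ and
\[
\zeta_i\cdot q\geq\frac{U(x,y+\lambda_iq)-U(x,y)}{\lambda_i}\to\xi\cdot q\,.
\]
Hence $\zeta_i\to\xi$. So $\xi$ is a subgradient of $V(x,\cdot)$ at every point, and $V=\xi\cdot y+\gamma(x)$.

By Lemmas \ref{lem:notflat} and \ref{lem:outer}, $0<W(\xi)\leq w$. Suppose that $W(\xi)<w$. For some $\lambda<1$, the interval of $\gamma_{\xi/\lambda}$ then has compact closure in $(-\frac w2,\frac w2)$. On this interval $\gamma$ is Lipschitz, while $\gamma_{\xi/\lambda}'\to\pm\infty$ at the ends. So $\gamma-\lambda\gamma_{\xi/\lambda}$, which equals $V-\lambda g_{\xi/\lambda}$, has an interior maximum. This contradicts (S2).
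\end{proof}

Since $S$ is closed, Lemmas \ref{lem:outer} and \ref{lem:exposed} prove the first assertion of Theorem \ref{thm:main} and item (1). The next lemma proves item (3).

\begin{lemma}\label{lem:flatsides}
If $\alpha>1$, then every solution is bounded above on bounded subsets of $\overline\Omega$.
\end{lemma}
\begin{proof}
We may assume that $U(0)=0$, and we consider $x\geq0$. Let $\mu:=\frac{\alpha-1}{2\alpha-1}\in(0,1)$, $K\geq1$ and $0<b<\frac w2$. With $d:=b-x$, set
\[
\phi:=2L\sqrt{1+|y|^2}+K(w^\mu-d^\mu)\quad\text{on }[0,b]\times\R^n.
\]
We have $|D\phi|\geq\phi_x=K\mu d^{\mu-1}$, and the projection of $e_1$ onto $D\phi^\perp$ has length at most $2L/\phi_x$. So, for $0<x<b$,
\[
D^2\phi|_{D\phi^\perp}\leq\big(2L+4L^2\phi_{xx}/\phi_x^2\big)\mathrm I\leq Cd^{-\mu}\mathrm I
\]
and
\[
\M[\phi]\leq CK^{1-\alpha}d^{(1-\mu)(\alpha-1)-\mu\alpha}=CK^{1-\alpha},
\]
with $C$ independent of $b$ and $K$. Fix $K$ so that $\M[\phi]<1$.

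The function $U-\phi$ tends to $-\infty$ as $|y|\to\infty$, so it attains its maximum. This does not happen at $x=b$, where $\phi_x=\infty$, nor, by (S2), in the interior. Since $U\leq\phi$ at $x=0$, we obtain $U\leq2L\sqrt{1+|y|^2}+Kw^\mu$. Now let $b\to\frac w2$ and use lower semicontinuity.
\end{proof}

\section{Existence}\label{sec:existence}

We turn to item (2) of Theorem \ref{thm:main}. Let $G\subset\B$ be non-empty, compact and convex, with $E:=\ext G=G\cap S$. Note that $E$ is closed.

Choose a finite or infinite sequence of distinct exposed points $\xi_k$ of $G$ which is dense in $E$, and let $q_k$ expose $\xi_k$. Choose $\e_k>0$ so small that the cap
\[
E_k:=\{\xi\in E:\xi\cdot q_k\geq\xi_k\cdot q_k-\e_k\}
\]
has diameter at most $1/k$, and equals $\{\xi_k\}$ if $\xi_k$ is isolated in $E$. An isolated point of $E$ is one of the $\xi_k$, and any other point is a limit of points $\xi_k$ with $k\to\infty$. Hence
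\begin{equation}\label{eq:caps}
\text{the only closed subset of $E$ which meets every $E_k$ is $E$.}
\end{equation}
Since every point of $G\cap S$ is extreme in $G$, we also have, for every finite index set $J$,
\begin{equation}\label{eq:vertices}
S\cap\conv\{\xi_k:k\in J\}=\{\xi_k:k\in J\}\,.
\end{equation}

Let $\U_N$ be the space of solutions with $U(0)=0$ and $G(U)\subset\conv\{\xi_1,\dots,\xi_N\}$, with the topology of locally uniform convergence in $\Omega$. It is compact, by Corollary \ref{cor:compact} and \eqref{eq:recession}. By item (1) and \eqref{eq:vertices}, the slowness set of each $U\in\U_N$ is the convex hull of some of the points $\xi_1,\dots,\xi_N$.

The following lemma says that at least one face of each such solution is visible at a predetermined scale. What matters is that the scales do not depend on $N$.

\begin{lemma}\label{lem:cover}
There are numbers $T_k>0$ with the following property. Set
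\[
Y_k:=T_kq_k\quad\text{and}\quad t_k:=T_k(\xi_k\cdot q_k-\e_k)\,.
\]
Then for every $N$ and every $U\in\U_N$ there is some $k\leq N$ such that
\begin{equation}\label{eq:visible}
\xi_k\in G(U)\quad\text{and}\quad U(Y_k)>t_k\,.
\end{equation}
\end{lemma}
\begin{proof}
We choose the $T_k$ inductively, starting from $\U_0=\emptyset$. Suppose that $T_1,\dots,T_{N-1}$ have been chosen so that the assertion holds for $\U_{N-1}$.

For $U\in\U_N$ and $k<N$, we have $\xi_k\in G(U)$ if and only if
\[
\sup_{T>0}\frac{U(Tq_k)}T=h_{G(U)}(q_k)>\max_{j\leq N,\ j\neq k}\xi_j\cdot q_k\,.
\]
So \eqref{eq:visible} defines an open subset of $\U_N$ for each $k<N$. The complement $\mathcal K$ of the union of these subsets is compact. By the inductive hypothesis it is disjoint from $\U_{N-1}$, so $\xi_N\in G(U)$ for every $U\in\mathcal K$. By \eqref{eq:recession}, $\mathcal K$ is therefore covered by the open sets
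\[
\{U:U(Tq_N)>T(\xi_N\cdot q_N-\e_N)\}\,,\qquad T>0\,.
\]
These sets increase with $T$, so one of them contains $\mathcal K$. This determines $T_N$.
\end{proof}

Next we position the faces of the approximating solutions built from $\xi_1,\dots,\xi_N$. (A topological choice of parameters appears, for a different purpose, in \cite{HIMW}.)

\begin{lemma}\label{lem:brouwer}
Let $R$ be so large that $Y_1,\dots,Y_N\in D_{0,R}$. Then there is some $a\in[0,\infty]^N$ with $J(a)\neq\emptyset$ such that
\begin{equation}\label{eq:complement}
U_{a,R}(Y_k)\geq t_k\ \text{ for all }k\leq N,\ \text{ with equality if }k\in J(a)\,.
\end{equation}
\end{lemma}
\begin{proof}
Identify $[0,\infty]^N$ with $[0,\frac\pi2]^N$ by $\theta_k=\arctan a_k$. Consider the map of this cube to itself whose $k$-th component is the point of $[0,\frac\pi2]$ nearest to
\[
\theta_k+\arctan\big(U_{a,R}(Y_k)-t_k\big)\,.
\]
It is continuous by Lemma \ref{lem:approx}, so Brouwer's theorem provides a fixed point $a$. If $a_k=0$, then
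\[
U_{a,R}(Y_k)\geq g_{\xi_k}(Y_k)=T_k\,\xi_k\cdot q_k>t_k\,,
\]
and the map would increase $\theta_k$. So every $a_k$ is positive, and the fixed point equation reduces to \eqref{eq:complement}. In particular $U_{a,R}(Y_1)>-\infty$, so $J(a)\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Fix $N$ and apply Lemma \ref{lem:brouwer} along a sequence $R_i\to\infty$. Passing to a subsequence, we may assume that $J(a^i)=J$ is independent of $i$. The equalities in \eqref{eq:complement} and the Lipschitz bound show that $U_{a^i,R_i}(0)$ is bounded. By Corollary \ref{cor:compact}, a subsequence converges to a solution $U$ with
\begin{equation}\label{eq:limitcomplement}
U(Y_k)\geq t_k\ \text{ for all }k\leq N,\ \text{ with equality if }k\in J\,.
\end{equation}

By \eqref{eq:translate}, each point of $G(U)$ has the form $\lambda\zeta$ with $\lambda\in[0,1]$ and $\zeta\in\conv\{\xi_k:k\in J\}\subset\B$. If the point is extreme, then item (1) gives
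\[
w=W(\lambda\zeta)\leq\lambda^{1/\alpha}w\,,
\]
so that $\lambda=1$. Hence $G(U)\subset\conv\{\xi_k:k\in J\}$, and $V_N:=U-U(0)$ belongs to $\U_N$.

Lemma \ref{lem:cover} provides an index $k$ with $\xi_k\in G(U)$ and $U(Y_k)-U(0)>t_k$. By \eqref{eq:vertices}, $k\in J$. Thus $U(Y_k)=t_k$, and we conclude that $U(0)<0$. Returning to \eqref{eq:limitcomplement}, we obtain
\[
V_N(Y_k)>t_k\quad\text{for \emph{every} }k\leq N\,.
\]

If the sequence $\xi_k$ is finite, take $N$ to be its length and set $V:=V_N$. Otherwise let $V$ be a subsequential limit of the $V_N$, which is a solution by Corollary \ref{cor:compact}. In either case $G(V)\subset G$ and
\[
h_{G(V)}(q_k)\geq V(Y_k)/T_k\geq\xi_k\cdot q_k-\e_k\quad\text{for all }k\,.
\]
The value $h_{G(V)}(q_k)$ is attained at an extreme point of $G(V)$, and this point lies in $G\cap S=E$. So $G(V)\cap E$ meets every $E_k$. By \eqref{eq:caps}, $G(V)=G$.
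\end{proof}

\section{Regularity and the Wulff shape}\label{sec:regularity}

In view of Lemma \ref{lem:outer}, the following lemma completes the proof of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:smooth}
Let $F$ be regular, $\alpha\leq1$, and let $U$ be a solution. Then $\{\Sigma_t\}_{t<-\inf U}$ is a smooth solution of \eqref{eq:flow}. If $G(U)$ spans $\R^n$, then $A>0$ everywhere.
\end{lemma}
\begin{proof}
Since $U=\infty$ on $\partial\Omega$, we have $\Sigma_t=\{U=-t\}\subset\Omega$. Near a point of $\Sigma_t$, the derivative of $U$ in the direction of a fixed point of $\{U<-t\}$ lies between two negative constants. So the flow is locally the graph, in that direction, of a convex Lipschitz function $u(z,t)$ with $C^{-1}\leq u_t\leq C$. By (S1) and (S2), $u$ is a viscosity solution of
\[
u_t=\Phi(Du,D^2u)\,,\qquad\Phi(q,Y):=\M\big((q,-1),Y\oplus0\big)\,,
\]
with $\M$ written in the rotated coordinates.

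If $\psi(z)$ touches $u(\cdot,t_0)$ from below at $z_0$, then for small $\e$ the function $\psi-|z-z_0|^4-(t-t_0)^2/\e$ touches $u$ from below, up to a constant, at a nearby point. Its time derivative there is at most $C$. By \eqref{eq:Lambda}, $D^2\psi(z_0)$ is bounded above. So $\Delta u(\cdot,t)$ is bounded above in the viscosity sense, and hence as a distribution. By convexity, $D^2u$ is bounded, and it follows that $Du$ is H\"older continuous in $(z,t)$. The equation holds almost everywhere, and $D^2u$ takes values in a compact subset of $\{Y\geq0,\,Y\neq0\}$.

Replace $\Phi(q,\cdot)$ by the infimum, in the concave case, or the supremum, in the convex case, of its tangent planes over that compact set. Then $u$ is a strong solution, and so a viscosity solution \cite{CKS}, of a uniformly parabolic equation which is concave or convex in $D^2u$ and has H\"older continuous coefficients. Such solutions have H\"older continuous derivatives $u_t$ and $D^2u$ \cite{LW}. Schauder theory, applied to the original equation, shows that $u$ is smooth.

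By (F2), $Y\mapsto\Phi(q,Y^{-1})$ is convex. The constant rank theorem of Bian and Guan \cite[Theorem 1.2]{BG} states that, for a smooth convex solution of a strictly parabolic equation with this property, the rank of $D^2u$ is locally constant at each time. Suppose that $G(U)$ spans $\R^n$. By \eqref{eq:recession}, $K_t$ contains no line. So $\Sigma_t$ is connected and its Gauss image has non-empty interior. By Sard's theorem $A>0$ at some point of $\Sigma_t$, and hence at every point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wulff}]
Here $m(s,\xi)=(\sigma\sigma_{ss})(s,\xi)$. Fix $\xi\neq0$ and set $k(x):=h_{\W_x}(\xi)$. Then
\[
\sigma(s,\xi)=\max_x\,(sx+k(x))\,.
\]
The maximum is attained at $x=\sigma_s$, which increases from $x_-$ to $x_+$ as $s$ runs over $\R$, and at that point $s=-k'(x)$. By \eqref{eq:Wm},
\[
W(\xi)=\int_{x_-}^{x_+}(k-xk')\,dx=2\int_{x_-}^{x_+}k\,dx-x_+\,\xi\cdot y_++x_-\,\xi\cdot y_-=w\,h_Z(\xi)\,.
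\]
So $\B=\{h_Z\leq1\}$. For $x_-<x<x_+$ the body $\W_x$ has smooth boundary. Its support function is therefore strictly subadditive on pairs of non-zero vectors which are not positive multiples of each other. The same is then true of $h_Z$, so $\B$ is strictly convex.

By Theorem \ref{thm:main}, the squash-downs are exactly the sets $\bigcap_{\xi\in E}\{y:\xi\cdot y\leq1\}$ with $\emptyset\neq E\subset\{h_Z=1\}$, as claimed. The choice $G=\B$ gives the last assertion.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

It remains to prove Theorem \ref{thm:wings}. The speed of a flying wing is positive, so the wing is a graph in the direction of its velocity $v$. It therefore defines a smooth solution $U$ with $G(U)\subset\Pi_v$, and $G(U)$ spans $\R^n$ because the wing contains no line. To prove uniqueness in $\R^3$, we compare two wings at points having the same normal.

\begin{proof}[Proof of Theorem \ref{thm:wings}]
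Item (1) follows from Lemmas \ref{lem:outer} and \ref{lem:flatsides}.

For item (2), let $\B$ be strictly convex. If $w\leq\min_{\Pi_v}W$, then $\B\cap\Pi_v$ has at most one point and cannot span $\R^n$. Otherwise $\Pi_v$ meets the interior of $\B$, and Theorem \ref{thm:main}, applied to $G=\B\cap\Pi_v$, gives a flying wing.

Now let $n=2$. The closure of each component of $\Pi_v\cap\{W<w\}$ is a segment which meets $S$ exactly in its endpoints. By Theorem \ref{thm:main}, it is the slowness set of a flying wing. We must show that every wing has a slowness set of this kind, and that the set determines the wing up to translation.

Choose orthonormal coordinates $(x,y,z)$ in which $v$ points along the positive $z$-axis, and set $\xi(\eta):=(\eta,-1/|v|)$. A wing has the form $U=u(x,y)-z/|v|$, with
\[
G(U)=\{\xi(\eta):\eta_-\leq\eta\leq\eta_+\}\,,\qquad\eta_-<\eta_+\,.
\]
We have $D^2u>0$, and $u\to\infty$ at the boundary of the strip $\{|x|<\frac w2\}$. By \cite[Theorems 13.3 and 26.5]{Ro}, $Du$ is a diffeomorphism from this strip onto $P:=\R\times(\eta_-,\eta_+)$. Its inverse is the gradient of the Legendre transform $u^*(s,\eta)$, which satisfies
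\begin{equation}\label{eq:dual}
\M\big((s,\xi(\eta)),(D^2u^*)^{-1}\oplus0\big)=1\quad\text{in }P\,.
\end{equation}

\begin{claim}\label{claim:boundary}
Let $(s_i,\eta_i)\in P$. If $s_i\to\pm\infty$, then $u^*_s(s_i,\eta_i)\to\pm\frac w2$. If $(s_i,\eta_i)\to(s,\eta_\pm)$ with $s\in\R$, then $u_s^*(s_i,\eta_i)\to(\gamma'_{\xi(\eta_\pm)})^{-1}(s)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:boundary}]
Set $(x_i,y_i):=Du^*(s_i,\eta_i)$. It suffices to prove that every subsequence of $x_i$ has a further subsequence with the stated limit. By Corollary \ref{cor:compact}, we may assume that
\[
u_i(x,y):=u(x,y+y_i)-u(0,y_i)
\]
converges locally uniformly to a function $u_\infty$ which again defines a solution. By Lemmas \ref{lem:outer} and \ref{lem:smooth}, $u_\infty$ is smooth and tends to infinity at the boundary of the strip. By convexity, the gradients converge locally uniformly too. Recall that $\partial_xu_i(x_i,0)=s_i$ and that $\partial_xu_i(\cdot,0)$ is increasing. The first assertion follows.

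Now let $(s_i,\eta_i)\to(s,\eta_+)$. Since $\partial_xu_\infty(\cdot,0)$ is unbounded in both directions, we may assume that $x_i\to x_\infty\in(-\frac w2,\frac w2)$. Then $y_i\to\infty$, because $u_y$ is increasing in $y$ and is everywhere less than $\eta_+$. By Lemma \ref{lem:exposed}, $u_\infty=\eta_+y+\gamma(x)$ and $W(\xi(\eta_+))=w$. As $\gamma$ solves \eqref{eq:ODE} on all of $(-\frac w2,\frac w2)$, we have $\gamma'=\gamma'_{\xi(\eta_+)}$. Since $\gamma'(x_\infty)=s$, this identifies $x_\infty$. The argument at $\eta_-$ is the same.
\end{proof}

By the Cauchy--Schwarz inequality, $(D^2u^*)^{-1}\geq(u^*_{ss})^{-1}e_1\otimes e_1$, and the two sides differ because their ranks do. Since $\partial F/\partial A>0$, equation \eqref{eq:dual} gives $m(s,\xi(\eta))<u^*_{ss}$. Integrating in $s$ and using Claim \ref{claim:boundary}, we find that
\[
W(\xi(\eta))<w\quad\text{for}\quad\eta_-<\eta<\eta_+\,.
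\]
As the endpoints of $G(U)$ lie on $S$, it is the closure of a component of $\Pi_v\cap\{W<w\}$.

Finally, let $\tilde u$ describe a second wing with the same slowness set, and put $\delta:=u^*-\tilde u^*$. Subtracting the two equations \eqref{eq:dual} and dividing by the coefficient of $\delta_{\eta\eta}$ gives an elliptic equation
\[
b_1\delta_{ss}+b_2\delta_{s\eta}+\delta_{\eta\eta}=0
\]
with smooth coefficients in $P$. As is classical in two dimensions, the derivative $\zeta:=\delta_s$ then satisfies an elliptic equation with no zeroth order term, namely
\[
(b_1\zeta_s+b_2\zeta_\eta)_s+\zeta_{\eta\eta}=0\,.
\]
The limits in Claim \ref{claim:boundary} are the same for the two wings. So $\zeta\to0$ along every sequence which leaves the compact subsets of $P$, and the strong maximum principle gives $\zeta\equiv0$. The equation for $\delta$ now reads $\delta_{\eta\eta}=0$. Hence $\delta$ is an affine function of $\eta$, and the two wings differ by a translation in $y$ and $z$.
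\end{proof}

\begin{remark}\label{rem:mobility}
Every smooth, positive function $W_0$ on $\R^n\setminus\{0\}$ which is homogeneous of degree one arises from a speed $F=\mathfrak m(\nu)\tr A$. Indeed, by \eqref{eq:W} we may take
\[
\mathfrak m(\sin\theta,\cos\theta\,e):=\e+\beta(\theta)(W_0(e)-\pi\e)\,,\qquad|e|=1\,,
\]
where $\e>0$ is small and $\beta\in C^\infty_c(-\frac\pi2,\frac\pi2)$ is non-negative with integral one. By Theorem \ref{thm:wings} (3), a suitable smooth mobility therefore admits arbitrarily many flying wings in $\R^3$ which have the same velocity, sweep out the same slab and are not translates of one another.
\end{remark}

\end{document}
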